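\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ent}{\mathsf{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Degrees of Freedom Region of MIMO Broadcast Channels with Reconfigurable Antennas and No CSIT: Linear and Nonlinear Codes}
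\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user multiple-input multiple-output (MIMO) broadcast channel in which the receivers switch among preset antenna modes and the transmitter has no channel state information. The whole linear degrees of freedom (DoF) region is determined for every antenna configuration. This extends, and corrects, the sum formula of Yang, Jeon, and Kim. We then drop the restriction to linear codes. Over large prime fields, the same region is optimal among all codes for every configuration. For the Gaussian channel, it is optimal among all codes for a class of configurations that includes all those with equal numbers of modes. For every configuration, nonlinear codes can enlarge it by at most the arithmetic Kakeya exponent, which is less than $1.676$ and is conjectured to be $1$. In the other direction, exact optimality for one particular two-user Gaussian channel would imply the Minkowski version of the Kakeya conjecture in all dimensions.
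\end{abstract}

\section{Introduction}

The degrees of freedom (DoF) of a wireless network describe how its rates grow with the logarithm of the transmit power. They depend strongly on the channel state information at the transmitter (CSIT). With perfect CSIT, interference alignment (IA) gives $K/2$ DoF in the $K$-user interference channel (IC) \cite{CJ}, and even outdated CSIT is useful in the broadcast channel (BC) \cite{MAT}. With no CSIT and isotropic fading, on the other hand, time sharing is DoF optimal for the MIMO BC \cite{Huang,Vaze}. The aligned image sets method \cite{DJ} proves such a collapse under much weaker assumptions. It needs the channel coefficients at different times to have a joint density, so it does not cover channels that stay constant.

Jafar \cite{Jafar} observed that a transmitter can align interference if it knows only when the channels change. Gou, Wang, and Jafar \cite{GWJ} created the required changes with reconfigurable antennas, whose RF-chains switch among preset modes. With $M$ transmit antennas and with $M$ modes and one RF-chain per user, their blind IA scheme attains $\frac{MK}{M+K-1}$ DoF, which meets the compound BC bound of \cite{WSK}. The scheme was extended to several RF-chains in \cite{WGJ}. Reconfigurable antennas have also been studied for ICs \cite{KW,YSL,JA} and for networks with side information \cite{LJ}.

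The closest earlier work is that of Yang, Jeon, and Kim \cite{YJK}, in which user $k$ has arbitrary numbers $N_k$ of modes and $L_k$ of RF-chains. Their main theorem is a formula for the sum linear DoF (LDoF). They also find the LDoF region when $M$ and all the $N_k$ exceed all the $L_k$. To our knowledge, the region for the remaining configurations and the performance of nonlinear codes in this generality have not been determined.

This paper addresses both questions.
\begin{enumerate}
\item We find the LDoF region for all $K$, $M$, $\{N_k\}$, and $\{L_k\}$. The sum LDoF follows, and it can exceed the value stated in \cite{YJK} by an unbounded factor.
\item In the finite-field version of the model, we prove that no code improves on this region, for any configuration.
\item In the Gaussian model, we prove the same for a class of configurations, and we bound the gain of nonlinear codes by a universal constant for all configurations. The constant is $1$ if the arithmetic Kakeya conjecture holds.
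\item We turn any Kakeya set of less than full Minkowski dimension into a nonlinear code that beats all linear codes.
\end{enumerate}
We do not prove unconditionally that linear codes are optimal for every Gaussian configuration. By the last two items, a proof of that statement would establish the Kakeya conjecture for Minkowski dimension, and a counterexample would refute the arithmetic Kakeya conjecture.

Section~\ref{sec:model} describes the channel, and Section~\ref{sec:main} states the results. Sections~\ref{sec:converse} and~\ref{sec:ach} contain the converse and achievability proofs, and Section~\ref{sec:conclusion} concludes. Two technical lemmas are proved in the Appendix.

\section{System Model}\label{sec:model}

\subsection{Notation}
Let $\cK=\{1,\dots,K\}$. Shannon entropy is denoted by $\ent$, and logarithms are to base $2$. For a complex vector $\mathbf a$, the vector $\fl{\mathbf a}$ is obtained by rounding all real and imaginary parts down. For a time-invariant matrix $\bA$ we write $\bA^n=\mathbf I_n\otimes\bA$. Two standard facts are used repeatedly.
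\begin{itemize}
\item[(F1)] If the entries of a matrix are polynomials in random variables that have a joint density, then its rank almost surely equals the largest rank over all values of those variables.
\item[(F2)] If a submodular set function vanishes on the empty set and takes the same value $f(m)$ on all sets of size $m$, then $f$ is concave, and so $f(m)/m$ is nonincreasing.
\end{itemize}

\subsection{$K$-user MIMO BC with Reconfigurable Antennas}
We use the model of \cite{YJK}. The transmitter has $M$ antennas. User $k$ has $N_k$ preset modes and $L_k$ RF-chains, where $1\le L_k\le N_k$, and observes
\begin{equation}\label{eq:channel}
\mathbf y_k(t)=\bGam_k(t)\bH_k\bx(t)+\mathbf z_k(t),\qquad t=1,\dots,n.
\end{equation}
The selection matrix $\bGam_k(t)$ consists of $L_k$ distinct rows of $\mathbf I_{N_k}$. It is fixed in advance as part of the code. The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and the input satisfies $\frac1n\sum_t\mathbb E\|\bx(t)\|^2\le P$.

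The matrices $\bH_k\in\mathbb C^{N_k\times M}$ do not change with time. The receivers know them and the transmitter does not. Their entries are i.i.d.\ with a density on $\mathbb C$. For the results on nonlinear codes we also assume that this density is bounded and has finite variance, as in Rayleigh fading.

We write $\bx^n$ and $\mathbf y_k^n$ for the stacked inputs and outputs, and $\bGam_k^n=\operatorname{diag}(\bGam_k(1),\dots,\bGam_k(n))$. The noiseless output of user $k$ is then $\bGam_k^n\bH_k^n\bx^n$.

The \emph{finite-field model} is \eqref{eq:channel} over a prime field $\mathbb F_p$, with no noise, no power constraint, and independent uniform channel entries.

\section{Degrees of Freedom and Main Results}\label{sec:main}

\subsection{Linear and Unrestricted Degrees of Freedom}
A linear code sends $\bx^n=\sum_k\bV_k\mathbf s_k$, where $\mathbf s_k\in\mathbb C^{m_k}$ and the matrices $\bV_k\in\mathbb C^{nM\times m_k}$ do not depend on the channel. For $\cS\subseteq\cK$, let $\bV_\cS$ be the matrix formed by the columns of all $\bV_k$ with $k\in\cS$.

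\begin{definition}[\cite{LAS,YJK}]
A linear code is decodable if, almost surely,
\begin{equation}\label{eq:decodable}
\rank(\bGam_j^n\bH_j^n\bV_\cK)-\rank(\bGam_j^n\bH_j^n\bV_{\cK\setminus\{j\}})=m_j\quad\text{for all }j\in\cK.
\end{equation}
The LDoF region $\cD_{\rm lin}$ is the closure of the set of tuples $(m_1/n,\dots,m_K/n)$ of decodable linear codes.
\end{definition}

A general code consists of selection matrices, an arbitrary map from independent uniform messages $W_k\in\{1,\dots,2^{nR_k}\}$ to $\bx^n$, and arbitrary decoders. Its error probability $P_e$ is the probability that some user decodes incorrectly, averaged over messages, noise, and channel.

\begin{definition}
The DoF region $\cD$ is the closure of the set of tuples $(d_1,\dots,d_K)$ for which there is a sequence of codes with $P\to\infty$, $P_e\to0$, and $R_k/\log P\to d_k$ for all $k$. The block lengths are unrestricted. The region $\cD_{\rm ff}$ of the finite-field model is defined in the same way, with $p$ in place of $P$.
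\end{definition}

\subsection{Main Results}
Put
\[
\ell_k=\min(M,L_k),\qquad T_k=\min(M,N_k),\qquad L_{\max}=\max_kL_k,\qquad \Lambda=\{k:T_k>L_{\max}\}.
\]
Let $\cP$ be the set of nonnegative tuples $(d_1,\dots,d_K)$ such that
\begin{equation}\label{eq:region}
\frac{d_j}{\ell_j}+\sum_{k\ne j}\frac{d_k}{\max(T_k,\ell_j)}\le1\qquad\text{for all }j\in\cK.
\end{equation}

\begin{theorem}\label{thm:lin}
For every antenna configuration, $\cD_{\rm lin}=\cP$. Every rational point of $\cP$ is attained with a finite block length.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:conv-lin} and~\ref{sec:ach-lin}.
\end{IEEEproof}

When $\Lambda=\cK$, every maximum in \eqref{eq:region} equals $T_k$, and we recover \cite[Theorem 2]{YJK}. For other configurations the inequalities of that theorem need not hold.

\begin{example}
Let $M=4$, $(L_1,N_1)=(1,1)$, and $(L_2,N_2)=(2,4)$. The region is given by $d_1+d_2/4\le1$ and $d_1+d_2\le2$. Its corner $(2/3,4/3)$ violates $d_1/T_1+d_2/L_2\le1$. To reach it, let $a,b\in\mathbb C$ be the symbols of user~1 and $\mathbf s\in\mathbb C^4$ those of user~2, and send
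\[
\bx(1)=\mathbf s+(a,0,0,0)^T,\qquad\bx(2)=\mathbf s,\qquad\bx(3)=(a,b,0,0)^T.
\]
User~1 finds $a$ from the first two slots and then $b$ from the third. User~2 finds $a$ from the third slot and cancels it. It then recovers $\mathbf s$, having used two different pairs of modes in the first two slots.
\end{example}

\begin{corollary}\label{cor:sum}
For $k\in\Lambda$ let $c_k=L_k/(T_k-L_k)$. The sum LDoF is
\begin{equation}\label{eq:sum}
d_\Sigma=\max\Big\{\min(M,L_{\max}),\ \max_{\cS\subseteq\Lambda}\eta(\cS)\Big\},\qquad
\eta(\cS)=\frac{\sum_{k\in\cS}c_kT_k}{1+\sum_{k\in\cS}c_k}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Call the right side $\sigma$. The region $\cP$ contains the point with $d_k=\ell_k$ for one user and zero for the others. For $\cS\subseteq\Lambda$, it also contains the point with $d_k=c_kT_k/(1+\sum_{i\in\cS}c_i)$ on $\cS$ and zero elsewhere: \eqref{eq:region} is an equality for $j\in\cS$, and it follows from $\sum_kd_k/T_k\le1$ for $j\notin\cS$. Hence $d_\Sigma\ge\sigma$.

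Conversely, take a point of $\cP$ and let $\cS=\{k:T_k>\sigma\}\subseteq\Lambda$. If $\cS$ is empty, all denominators in \eqref{eq:region} are at most $\sigma$, so $\sum_kd_k\le\sigma$. Otherwise put $z=1-\sum_kd_k/\max(T_k,\sigma)$. For $j\in\cS$, \eqref{eq:region} gives $d_j(1/L_j-1/T_j)\le z$. Thus $z\ge0$ and $d_j/T_j\le c_jz$, and
\[
\sum_kd_k=\sigma(1-z)+\sum_{k\in\cS}(T_k-\sigma)\frac{d_k}{T_k}
\le\sigma+z\Big(\sum_{k\in\cS}(T_k-\sigma)c_k-\sigma\Big)\le\sigma,
\]
where the last step uses $\eta(\cS)\le\sigma$.
\end{IEEEproof}

\begin{remark}
Theorem~1 of \cite{YJK}, in the arXiv version to which we refer, is \eqref{eq:sum} with only the set $\cS=\Lambda$. That value can be too small. For $M=5$, all $L_k=1$, and $(N_1,\dots,N_4)=(5,5,5,2)$, it is $23/11$, while serving only the first three users gives $15/7$. For $2M$ users with $L_k=1$, half having $M$ modes and half having two, it is below $3$, while $d_\Sigma>M/2$. The cause is the last step in the proof of \cite[Lemma 4]{YJK}. It needs the row vector $\mathbf 1_{1\times|\Lambda|}\bA_1^{-1}$ defined there to be nonnegative, but the $k$th entry of that vector has the sign of $T_k-\eta(\Lambda)$.
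\end{remark}

We now allow arbitrary codes.

\begin{theorem}\label{thm:ff}
For every antenna configuration, $\cD_{\rm ff}=\cP$.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:conv-all} and~\ref{sec:ach-rest}.
\end{IEEEproof}

For the Gaussian model we need the \emph{arithmetic Kakeya exponent} $\alpha_*$. It is the infimum of the $\alpha\ge1$ for which there is an integer $q$ such that
\begin{equation}\label{eq:AK}
\ent(U)\le\alpha\max_{s\in\{0,\dots,q-1\}}\ent(V+sU)
\end{equation}
for all finitely valued random integer vectors $U,V$ of any common dimension.\footnote{The usual form \cite[Conjecture 2]{GR} is $\ent(X-Y)\le\alpha\max_i\ent(X+r_iY)$ for finitely valued real $X,Y$ and a fixed finite set of rationals $r_i\ne-1$. To obtain \eqref{eq:AK}, embed the integer lattice additively in $\mathbb R$ and put $X=V+U$, $Y=V$. Then replace $(U,V)$ by $(bU,V+aU)$, with integers $a$ and $b\ne0$ that make all the slopes nonnegative integers.} Katz and Tao \cite{KT} proved that $\alpha_*\le1.67513\ldots$, the largest root of $\alpha^3-4\alpha+2$; see \cite[Sections 1 and 2]{GR} for the entropy formulation. Their arithmetic Kakeya conjecture asserts that $\alpha_*=1$.

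\begin{theorem}\label{thm:gauss}
For every antenna configuration, $\cP\subseteq\cD$, and every point of $\cD$ satisfies, for all $j\in\cK$,
\begin{align}
\frac{d_j}{\ell_j}+\sum_{k\ne j}\frac{d_k}{\max(T_k,T_j)}&\le1,\label{eq:outer1}\\
\frac{d_j}{\ell_j}+\frac1{\alpha_*}\sum_{k\ne j}\frac{d_k}{\max(T_k,\ell_j)}&\le1.\label{eq:outer2}
\end{align}
In particular:
\begin{enumerate}
\item $\cD=\cP$ if every user $j$ has $T_j=\ell_j$ or $T_j=\min_kT_k$. This holds, for arbitrary $\{L_k\}$, when all $N_k$ are equal and when all $N_k\ge M$.
\item $\cP\subseteq\cD\subseteq1.676\,\cP$ for every configuration.
\item If the arithmetic Kakeya conjecture holds, then $\cD=\cP$ for every configuration.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The two bounds are proved in Section~\ref{sec:conv-all}, and the inclusion $\cP\subseteq\cD$ in Section~\ref{sec:ach-rest}. Under the hypothesis of item 1, \eqref{eq:outer1} coincides with \eqref{eq:region}. Items 2 and 3 follow from \eqref{eq:outer2}.
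\end{IEEEproof}

The next theorem shows that the Kakeya problem is inherent in this channel. A \emph{Kakeya set} is a compact subset of Euclidean space that contains a unit segment in every direction. The Kakeya conjecture says that such a set has full dimension. It is known up to dimension three \cite{WZ}, and a proof in dimension four has been announced \cite{OAI}. As far as we know, it is open in higher dimensions, even for Minkowski dimension.

\begin{theorem}\label{thm:kakeya}
Let $K=M=2$, $(L_1,N_1)=(1,2)$, and $(L_2,N_2)=(1,1)$, so that $\cP$ is given by $d_1+d_2\le1$. If, for some $m$, a Kakeya set in $\mathbb R^{m+1}$ has lower Minkowski dimension less than $m+1$, then $\cD$ contains a point with $d_1+d_2>1$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach-kakeya}.
\end{IEEEproof}

Finally, consider the $K$-user MIMO IC with the same receivers, in which transmitter $k$ has $M_k$ antennas and knows only the message of user $k$.

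\begin{corollary}\label{cor:ic}
If $M_k\ge\max(N_k,L_{\max})$ for all $k$, then the LDoF region of the IC is given by \eqref{eq:region} with $\ell_k=L_k$ and $T_k=N_k$. Theorem~\ref{thm:gauss} also holds for the IC with these parameters.
\end{corollary}
\begin{IEEEproof}
Letting the transmitters cooperate gives a BC with $M=\sum_kM_k$, which yields the outer bounds. For achievability see Section~\ref{sec:ach-rest}.
\end{IEEEproof}

\section{Converse}\label{sec:converse}

Let $\mathbf g_1,\mathbf g_2,\dots$ be independent rows, each distributed as a channel row, and let $\bG_m$ consist of the first $m$ of them. Every decoding condition involves only one user's channel. When we consider user $k$, we may therefore take $\bH_k=\bG_{N_k}$.

All the converse proofs use the following lemma, which abstracts the chain of inequalities in \cite[Lemma 3]{YJK}.

\begin{lemma}\label{lem:chain}
Let $r_1,\dots,r_K$ be real numbers, and let $F_\cS:\{1,\dots,M\}\to[0,\infty)$ be given for each $\cS\subseteq\cK$. Suppose that $F_\cS(m)/m$ is nonincreasing in $m$, and that
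\begin{equation}\label{eq:peel}
F_\cS(m)\ge F_{\cS\setminus\{k\}}(m)+r_k\qquad\text{whenever }k\in\cS\text{ and }m\ge T_k.
\end{equation}
Then, for all $\cS$ and $m$,
\begin{equation}\label{eq:chain}
\frac{F_\cS(m)}{m}\ge\sum_{k\in\cS}\frac{r_k}{\max(T_k,m)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We use induction on $|\cS|$, the empty set being trivial. Choose $k\in\cS$ with the smallest $T_k$. For $m\ge T_k$, the claim follows from \eqref{eq:peel} and the induction hypothesis. For $m<T_k$, the case just proved gives $F_\cS(m)/m\ge F_\cS(T_k)/T_k\ge\sum_{i\in\cS}r_i/T_i$, which is the claim.
\end{IEEEproof}

From now on fix a user $j$. Let $\bC$ be the $N_j\times\ell_j$ Vandermonde matrix with entries $C_{ab}=a^{b-1}$. Each $\bGam_j(t)\bC$ has full column rank, both over $\mathbb C$ and over $\mathbb F_p$ for $p>N_j$.

\subsection{Converse of Theorem \ref{thm:lin}}\label{sec:conv-lin}
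The argument follows \cite{YJK}, except that the other users are compared with $\ell_j$ antennas instead of $L_{\max}$ antennas.

Given a decodable linear code, let $F_\cS(m)$ be the almost sure rank of $\bG_m^n\bV_\cS$. Rank is submodular in the set of rows $\mathbf g_a$ that are used, and these rows are i.i.d. By (F1) and (F2), $F_\cS(m)/m$ is nonincreasing.

Let $k\in\cS$ and $m\ge T_k$. Almost surely $\bG_{N_k}=\bB\bG_m$ for some matrix $\bB$. Suppose that $\bG_m^n\bV_k\mathbf s$ lies in the column space of $\bG_m^n\bV_{\cS\setminus\{k\}}$. Multiplying by $\bGam_k^n\bB^n$ and using \eqref{eq:decodable} gives $\mathbf s=\mathbf 0$. Hence \eqref{eq:peel} holds with $r_k=m_k$.

At the particular value $\bH_j=\bC\bG_{\ell_j}$, the matrix $\bGam_j^n\bH_j^n\bV_{\cK\setminus\{j\}}$ has the same rank as $\bG_{\ell_j}^n\bV_{\cK\setminus\{j\}}$. By (F1), almost surely
\begin{equation}\label{eq:switch}
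\rank(\bGam_j^n\bH_j^n\bV_{\cK\setminus\{j\}})\ge F_{\cK\setminus\{j\}}(\ell_j),
\end{equation}
which is \cite[Lemma 2]{YJK}. Since $\rank(\bGam_j^n\bH_j^n)\le n\ell_j$, relations \eqref{eq:decodable}, \eqref{eq:switch}, and \eqref{eq:chain} give
\[
n\ell_j\ge m_j+\ell_j\sum_{k\ne j}\frac{m_k}{\max(T_k,\ell_j)}.
\]
Dividing by $n\ell_j$ proves \eqref{eq:region}.

\subsection{Converse of Theorems \ref{thm:ff} and \ref{thm:gauss}}\label{sec:conv-all}
We treat the two models together. In the finite-field model, read $\fl\cdot$ as the identity and $P$ as $p$. We assume that $P$ is large. Constants in $O(\cdot)$ depend only on the antenna configuration, on the channel density, and on any subscripts shown. They do not depend on $n$, $P$, or the code.

Let $\cG$ denote the collection of all the rows $\mathbf g_a$. For a given code, define
\[
Q_k=\fl{\bGam_k^n\bG_{N_k}^n\bx^n},\qquad
F_\cS(m)=\ent\big(\fl{\bG_m^n\bx^n}\mid W_{\cK\setminus\cS},\cG\big),\qquad
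\Xi_j=\ent(Q_j\mid W_j,\cG).
\]
Thus $\Xi_j$ is the entropy of the interference at user $j$. The first lemma carries the routine steps of the linear proof over to entropies.

\begin{lemma}\label{lem:fano}
There are numbers $r_k=(1-P_e)nR_k-O(n)$ for which the functions $F_\cS$ satisfy the hypotheses of Lemma~\ref{lem:chain} and
\begin{equation}\label{eq:budget}
r_j+\Xi_j\le n\ell_j\log P+O(n).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fano}.
\end{IEEEproof}

The step that does not carry over directly is \eqref{eq:switch}, because it rests on (F1). The second lemma gives three substitutes. In two of them, a Kakeya inequality takes the place of (F1).

\begin{lemma}\label{lem:switch}
Write $F=F_{\cK\setminus\{j\}}$ and $R_\Sigma=\sum_kR_k$.
\begin{enumerate}
\item[(a)] In the finite-field model, $\Xi_j\ge F(\ell_j)/(1+c_0/\log p)$ for an absolute constant $c_0$.
\item[(b)] In the Gaussian model, $\Xi_j\ge(\ell_j/T_j)F(T_j)-O(n)$.
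\item[(c)] In the Gaussian model, $\Xi_j\ge F(\ell_j)/\alpha-2\varepsilon nR_\Sigma-O_{\alpha,\varepsilon}(n)$ for all $\alpha>\alpha_*$ and $\varepsilon>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:switch}.
\end{IEEEproof}

Insert each bound of Lemma~\ref{lem:switch} into \eqref{eq:budget}, bound $F$ from below by \eqref{eq:chain}, and divide by $n\ell_j\log P$. Along a sequence of codes achieving $(d_1,\dots,d_K)$, we have $r_k/(n\log P)\to d_k$, and the $O(n)$ terms vanish. Part (a) then gives \eqref{eq:region}, and part (b) gives \eqref{eq:outer1}. Part (c) gives \eqref{eq:outer2} after letting $\varepsilon\to0$ and $\alpha\to\alpha_*$.

\section{Achievability}\label{sec:ach}

\subsection{Achievability of Theorem \ref{thm:lin}}\label{sec:ach-lin}
We keep the alignment principle of \cite{GWJ}: a group of symbols is repeated over slots in which only its intended user switches modes. In place of an explicit supersymbol, we use generic repetition weights and generic beamformers. This lets us verify decodability at each receiver with a different choice of the parameters.

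Fix a rational point of $\cP$. Choose a positive integer $w$ such that each $b_k=wd_k$ is an integer divisible by $T_k$ and by all of $\ell_1,\dots,\ell_K$.

\subsubsection{Mode switching patterns at receivers}
Let $\mathcal A=\prod_k\mathbb Z/T_k\mathbb Z$. The slots are the pairs $(\mathbf a,\tau)\in\mathcal A\times\{1,\dots,w\}$, numbered $t=1,\dots,n$ in any order, where $n=w|\mathcal A|$. In slot $(\mathbf a,\tau)$, user $k$ selects the modes $a_k+1,\dots,a_k+\ell_k$, taken modulo $T_k$ among its first $T_k$ modes. Any further RF-chains are set to other modes, and their outputs are ignored.

A \emph{$k$-line} is a subset of $\mathcal A$ obtained by fixing every coordinate except the $k$th. There are $|\mathcal A|/T_k$ such lines. Over the slots of a $k$-line, no user other than $k$ changes its modes.

\subsubsection{Transmit beamforming design}
On each $k$-line $\lambda$ we send $b_k$ \emph{beams} to user $k$. Beam $\beta\in\{1,\dots,b_k\}$ carries a fresh symbol vector $\mathbf s_\beta\in\mathbb C^{T_k}$. It adds
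\[
u_\beta(t)\,\bA_\beta\,\mathbf s_\beta
\]
to $\bx(t)$ for $t\in\lambda\times\{1,\dots,w\}$, and nothing in the other slots. The scalars $u_\beta(t)$ and the $M\times T_k$ matrices $\bA_\beta$ are free parameters, separate for each $k$ and $\lambda$. User $k$ is sent $(|\mathcal A|/T_k)\,b_kT_k=nd_k$ symbols.

\subsubsection{Interference at receivers}
Fix a receiver $j$. On a $k$-line with $k\ne j$, its channel is a fixed $\ell_j\times M$ matrix $\bB$. The matrix $\bB\bA_\beta$ has rank at most $\rho_k=\min(\ell_j,T_k)$.

Consider the matrix that maps all the symbols to the $n\ell_j$ outputs of user $j$. Form a submatrix $\boldsymbol\Phi_j$ by keeping all the columns of user $j$'s symbols and, for each beam of each user $k\ne j$, the first $\rho_k$ columns of that beam.

Suppose that $\boldsymbol\Phi_j$ has full column rank. For each interfering beam, the first $\rho_k$ columns of $\bB\bA_\beta$ are then independent, so they span its column space. The interference columns kept in $\boldsymbol\Phi_j$ therefore span all the interference, and \eqref{eq:decodable} holds for user $j$.

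\subsubsection{Achievable LDoF}
We show that $\boldsymbol\Phi_j$ has full column rank for one choice of $\bH_j$ and of the parameters. This choice may depend on $j$. Let the first $T_j$ rows of $\bH_j$ be linearly independent. Define the integers
\[
w_j=\frac{b_j}{\ell_j},\qquad w_k=\frac{b_k}{\max(T_k,\ell_j)}\quad(k\ne j).
\]
Inequality \eqref{eq:region} says exactly that $\sum_kw_k\le w$. We can thus choose disjoint sets $E_k\subseteq\{1,\dots,w\}$ with $|E_k|=w_k$.

For a beam on a $k$-line $\lambda$, set $u_\beta(t)=1/(\beta+t)$ if $t\in\lambda\times E_k$, and $u_\beta(t)=0$ otherwise. The numbers $1/(\beta+t)$ form a Cauchy matrix, every square submatrix of which is invertible. Different pairs $(k,\lambda)$ now occupy disjoint slots, so they can be treated separately. Each pair has $b_k$ beams and $T_kw_k$ slots.

\emph{Case $k=j$.} Let every $\bA_\beta$ be a right inverse of the matrix of the first $T_j$ rows of $\bH_j$. When mode $i$ is selected, its output is $\sum_\beta u_\beta(t)s_{\beta,i}$. This mode is selected in $\ell_jw_j=b_j$ of the slots. The system therefore splits into $T_j$ Cauchy systems of size $b_j\times b_j$.

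\emph{Case $k\ne j$.} The matrix $\bB$ has full row rank. Choose $\bA_\beta$ so that the first $\rho_k$ columns of $\bB\bA_\beta$ are the unit vectors $\mathbf e_{\beta+1},\dots,\mathbf e_{\beta+\rho_k}$ of $\mathbb C^{\ell_j}$, with indices modulo $\ell_j$. Each retained symbol then reaches exactly one RF-chain. Since $\ell_j$ divides $b_k$, each RF-chain receives $b_k\rho_k/\ell_j=T_kw_k$ retained symbols, all from different beams. The system splits into $\ell_j$ Cauchy systems of size $T_kw_k\times T_kw_k$.

Hence, for each $j$, some minor of $\boldsymbol\Phi_j$ that uses all its columns is a nonzero polynomial with integer coefficients in the parameters and the entries of $\bH_j$. The product of these $K$ polynomials is nonzero at some integer point. Fix the parameters at their values at that point. Each of the minors remains a nonzero polynomial in $\bH_j$, so it is nonzero almost surely. The resulting code is decodable. Since rational points are dense in $\cP$, Theorem~\ref{thm:lin} follows.

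\subsection{Achievability of Theorems \ref{thm:ff} and \ref{thm:gauss} and Corollary \ref{cor:ic}}\label{sec:ach-rest}
The code above has integer coefficients. For large $p$, the $K$ minors remain nonzero polynomials modulo $p$. By the Schwartz--Zippel lemma, the probability that one of them vanishes is $O(1/p)$ for this fixed code. Hence $\cP\subseteq\cD_{\rm ff}$.

In the Gaussian model, draw each symbol from a square constellation with minimum distance $\log P$ and $\Theta(P/\log^2P)$ points, so that the power constraint holds. Decode by zero forcing and rounding. The error probability tends to zero for almost every channel, and hence on average. Thus $\cP\subseteq\cD$.

For the IC, let the matrices $\bA_\beta$ of user $k$ have $M_k$ rows. The first case above needs only that the $N_j\times M_j$ direct channel can have full row rank. The second needs the same for the selected $L_j\times M_k$ cross channels. Both hold when $M_k\ge\max(N_k,L_{\max})$ for all $k$.

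\subsection{Achievability of Theorem \ref{thm:kakeya}}\label{sec:ach-kakeya}
The idea is to make user~1 observe a point on one of the segments of a Kakeya set. Its unknown channel determines only the position along the segment. If the set is small, user~1 can tell which of many translates of it was used.

\subsubsection{The set}
Put $r=1/(3\sqrt{m+1})$. For $\boldsymbol\omega\in[-1,1]^m$, a unit segment with direction $(1,\boldsymbol\omega)$ projects onto an interval of length at least $3r$ on the first axis. This interval contains $[(i-1)r,(i+1)r]$ for some integer $i$. Hence a finite union $E$ of translates of the given Kakeya set satisfies
\begin{equation}\label{eq:lines}
(\xi,\ \mathbf b(\boldsymbol\omega)+\xi\boldsymbol\omega)\in E\qquad\text{for all }|\xi|\le r,\ \boldsymbol\omega\in[-1,1]^m,
\end{equation}
for some bounded function $\mathbf b$ with values in $\mathbb R^m$.

Let $E_\delta$ be the open $\delta$-neighborhood of $E$. By hypothesis, there are $c\in(0,1]$ and a sequence $\delta\to0$ along which $\operatorname{vol}(E_\delta)\le\delta^c$. All limits below are taken along this sequence. Put $\kappa=\log(1/\delta)$, and let $E_\delta(\xi)=\{\mathbf y\in\mathbb R^m:(\xi,\mathbf y)\in E_\delta\}$.

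\subsubsection{Encoding}
Let $\cQ$ be the set of complex numbers whose real and imaginary parts lie in $\delta\mathbb Z\cap[0,1]$. Let $\cQ_0\subseteq\cQ$ have $\lceil\delta^{-c/2}\rceil$ elements. For each $s\in\cQ_0$, draw a shift $\boldsymbol\sigma_s$ independently and uniformly from $[0,1]^m$. The shifts are part of the code.

The message of user~1 is $(s,a_1,a_2)\in\cQ_0\times\cQ^2$, and that of user~2 is $(\mathbf u,\mathbf w)\in\cQ^m\times\cQ^m$. The encoder computes
\[
\boldsymbol\omega=\operatorname{Re}\mathbf u-\boldsymbol\sigma_s\in[-1,1]^m,\qquad\mathbf v=\kappa\,\mathbf b(\boldsymbol\omega).
\]
Over $n=2m+2$ slots, it sends $\kappa/\delta$ times the following signals.
\[
\begin{array}{l|cccc}
\text{slots}&1,\dots,m&m+1,\dots,2m&2m+1&2m+2\\\hline
\text{antenna 1}&\mathbf u+\mathbf w&\mathbf w&a_1+s&a_1\\
\text{antenna 2}&\mathbf v&\mathbf v&a_2&a_2\\
\text{mode of user 1}&1&2&1&2
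\end{array}
\]
The power constraint holds with $P=C\kappa^4/\delta^2$ for a constant $C$. Thus $\log|\cQ|/\log P\to1$ and $\log|\cQ_0|/\log P\to c/4$.

\subsubsection{Decoding}
Each user divides each output by $\kappa/\delta$ and by the first entry of its current channel row. For a pair $(x_1,x_2)$ in the table, user~1 then observes $x_1+\theta_ix_2$ in mode $i$, and user~2 observes $x_1+\gamma x_2$. Here $\theta_1,\theta_2,\gamma$ are independent, have densities, and do not depend on $\delta$. The remaining noise is $o(\delta)$ in probability. The statements below hold with probability tending to one.

User~2 obtains $s$ by rounding the difference of the last two outputs, and $\mathbf u$ by rounding the difference of the two blocks of length $m$. It computes $\mathbf v$, cancels it from the second block, and obtains $\mathbf w$.

For user~1, put $\theta=\operatorname{Re}(\theta_1-\theta_2)$ and $\xi=1/(\kappa\theta)$. The real part of the difference of its two blocks is
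\[
\mathbf y=\operatorname{Re}\mathbf u+\theta\mathbf v+\mathbf e
=\boldsymbol\sigma_s+\xi^{-1}\big(\mathbf b(\boldsymbol\omega)+\xi\boldsymbol\omega\big)+\mathbf e,
\]
where $\mathbf e$ is noise. We have $\|\mathbf e\|<\delta$ and $\kappa^{-2}\le|\xi|\le r<1$. By \eqref{eq:lines},
\begin{equation}\label{eq:test}
\xi(\mathbf y-\boldsymbol\sigma_s)\in E_\delta(\xi).
\end{equation}
User~1 decodes $s$ as the unique element of $\cQ_0$ that passes this test.

To see that no other element passes, note that the set of $\xi$ with $\operatorname{vol}(E_\delta(\xi))>\delta^{2c/3}$ has measure at most $\delta^{c/3}$. On $|\xi|\ge\kappa^{-2}$, the map $\xi\mapsto1/(\kappa\xi)$ has derivative at most $\kappa^3$ in absolute value. The corresponding values of $\theta$ therefore form a set of measure at most $\kappa^3\delta^{c/3}\to0$. Since $\theta$ has a fixed density, we may assume that $\operatorname{vol}(E_\delta(\xi))\le\delta^{2c/3}$. Given the messages, the shifts $\boldsymbol\sigma_{s'}$ with $s'\ne s$ are independent of $(\xi,\mathbf y)$. The probability that one of them passes \eqref{eq:test} is then at most
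\[
(|\cQ_0|-1)\,|\xi|^{-m}\delta^{2c/3}\le\kappa^{2m}\delta^{c/6}\to0.
\]
Having found $s$, user~1 cancels it from slot $2m+1$ and solves the last two slots for $(a_1,a_2)$, which is possible because $\theta_1\ne\theta_2$.

The error probability averaged over the shifts tends to zero, so the same is true for some fixed choice of shifts for each $\delta$. The code achieves
\[
d_1=\frac{2+c/4}{2m+2},\qquad d_2=\frac{2m}{2m+2},\qquad d_1+d_2=1+\frac{c}{8(m+1)}>1.
\]

\section{Concluding Remarks}\label{sec:conclusion}
The $K$ inequalities \eqref{eq:region} describe the LDoF region of the MIMO BC with reconfigurable antennas for every configuration. They also describe the DoF region under arbitrary codes for all configurations over large prime fields, and for a class of Gaussian configurations. For the Gaussian channel in general, they give the region to within a factor of $1.676$, and
\[
\alpha_*=1\ \Longrightarrow\ \cD=\cP\text{ for all configurations}\ \Longrightarrow\ \text{all Kakeya sets have full Minkowski dimension}.
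\]
The middle statement remains open. It would also be of interest to know which configurations, beyond those in item 1 of Theorem~\ref{thm:gauss}, admit an exact converse that needs no Kakeya estimate.

\appendices
\section{Proof of Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:fano}}\label{app:fano}
We begin with a rounding estimate. Let $\mathbf a$ be a finitely valued complex random vector. Let $\bB$ be a fixed matrix with $\nu$ rows, each with absolute sum at most $\mu$. The entries of $\bB\mathbf a-\bB\fl{\mathbf a}$ have modulus at most $\sqrt2\mu$. Given $\fl{\mathbf a}$, each real coordinate of $\fl{\bB\mathbf a}$ therefore takes at most $3\mu+2$ values, and
\begin{equation}\label{eq:round}
\ent(\fl{\bB\mathbf a}\mid\fl{\mathbf a})\le2\nu\log(3\mu+2).
\end{equation}

Next we claim that, for $N\le\max_kN_k$ and $\min(M,N)\le m\le M$,
\begin{equation}\label{eq:saturate}
\ent\big(\fl{\bG_N\bx(t)}\mid\fl{\bG_m\bx(t)},\cG\big)=O(1).
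\end{equation}
This is trivial if $m\ge N$, so let $m=M$. Over $\mathbb F_p$, the left side is at most $\Pr(\det\bG_M=0)\,M\log p\le M^2(\log p)/p$. Over $\mathbb C$, apply \eqref{eq:round} with $\bB=\bG_N\bG_M^{-1}$. By Cramer's rule and the finite variance, it suffices to check that $\mathbb E\log^+(1/|\det\bG_M|)<\infty$. Now $|\det\bG_M|$ is the product of the distances from each row to the span of the earlier rows. Each distance is at least the modulus of the inner product of that row with a unit vector determined by the earlier rows. Given those rows, this inner product has a uniformly bounded density. The claim follows.

Fano's inequality gives
\begin{equation}\label{eq:fano}
(1-P_e)nR_k-1\le I(W_k;\mathbf y_k^n\mid\cG)\le I(W_k;Q_k\mid\cG)+nL_k\log3.
\end{equation}
Over $\mathbb F_p$ the second step is trivial. Over $\mathbb C$ it holds because $\mathbf y_k^n-Q_k$ is unit-variance Gaussian noise plus a signal whose entries have squared modulus at most $2$, so that $I(\bx^n;\mathbf y_k^n\mid Q_k,\cG)\le nL_k\log3$.

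Let $k\in\cS$ and $m\ge T_k$. By \eqref{eq:saturate} and the independence of the messages,
\[
I(W_k;Q_k\mid\cG)\le I\big(W_k;\fl{\bG_m^n\bx^n}\mid W_{\cK\setminus\cS},\cG\big)+O(n)
=F_\cS(m)-F_{\cS\setminus\{k\}}(m)+O(n).
\]
Together with \eqref{eq:fano}, this is \eqref{eq:peel} with $r_k=(1-P_e)nR_k-Cn$ for a large enough constant $C$. Entropy is submodular and the rows $\mathbf g_a$ are i.i.d., so $F_\cS(m)/m$ is nonincreasing by (F2).

Finally, \eqref{eq:saturate} with $N=L_j$ and $m=\ell_j$, and the symmetry of the rows, give
\[
\ent(Q_j\mid\cG)\le\ell_j\sum_t\ent(\fl{\mathbf g_1\bx(t)})+O(n)\le n\ell_j\log P+O(n).
\]
Over $\mathbb C$, the last step uses the maximum entropy bound $\ent(\fl{\mathbf g_1\bx(t)})\le\log(1+\mathbb E\|\bx(t)\|^2)+O(1)$ and Jensen's inequality. Since $I(W_j;Q_j\mid\cG)=\ent(Q_j\mid\cG)-\Xi_j$, \eqref{eq:budget} follows from \eqref{eq:fano}.

\subsection{Proof of Lemma \ref{lem:switch}}\label{app:switch}
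For parts (a) and (c), condition on a value of $W_j$. Under the conditional law of $\bx^n$, and for fixed matrices $\bH$ and $\bG$ of sizes $N_j\times M$ and $\ell_j\times M$, put
\[
\varphi(\bH)=\ent(\fl{\bGam_j^n\bH^n\bx^n}),\qquad\psi(\bG)=\ent(\fl{\bG^n\bx^n}).
\]
In expectations, $\bH$ and $\bG$ are independent random channel matrices. The averages of $\mathbb E\varphi(\bH)$ and $\mathbb E\psi(\bG)$ over the value of $W_j$ are $\Xi_j$ and $F(\ell_j)$. It therefore suffices to compare these two expectations.

\emph{Part (a).} We use \cite[Theorem 1.3]{GR}, an entropy form of the finite-field Kakeya theorem \cite{Dvir,DKSS}. It states that, for an absolute constant $c_0$ and all random vectors $X,Y$ over $\mathbb F_p$ of any finite dimension,
\[
\ent(X-Y)\le\Big(1+\frac{c_0}{\log p}\Big)\max_{r\in(\mathbb F_p\cup\{\infty\})\setminus\{-1\}}\ent(X+rY),
\]
where $X+\infty Y$ means $Y$. Taking $X=V+U$ and $Y=V$ gives $\ent(U)\le(1+c_0/\log p)\max_{s\in\mathbb F_p}\ent(V+sU)$.

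To replace the maximum by an average, take independent copies $(U_a,V_a)$ of $(U,V)$, one for each $a\in\mathbb F_p$. Apply the last inequality to $U'=(U_a)_a$ and $V'=(V_a+aU_a)_a$. We have $\ent(U')=p\,\ent(U)$, and $\ent(V'+sU')=\sum_a\ent(V+aU)$ for every $s$. Hence
\begin{equation}\label{eq:avg}
\ent(U)\le\Big(1+\frac{c_0}{\log p}\Big)\frac1p\sum_{s\in\mathbb F_p}\ent(V+sU).
\end{equation}
Now let $U=\bGam_j^n(\bC\bG)^n\bx^n$ and $V=\bGam_j^n\bH^n\bx^n$. Each $\bGam_j(t)\bC$ is injective, so $\ent(U)=\psi(\bG)$. Also $\ent(V+sU)=\varphi(\bH+s\bC\bG)$. For random $\bH$ and $\bG$, the matrix $\bH+s\bC\bG$ is uniform for every $s$. Taking expectations in \eqref{eq:avg} proves (a).

\emph{Part (b).} For $0\le m\le N_j$, put
\[
e_t(m)=\ent\big(\fl{\bG_m\bx(t)}\ \big|\ (\fl{\bG_{N_j}\bx(t')})_{t'<t},\,W_j,\,\cG\big).
\]
The conditioning is invariant under permutations of the first $N_j$ rows. Any $m$ of these rows therefore give the same conditional entropy, and $e_t(m)/m$ is nonincreasing by (F2). The past outputs of the selected modes are functions of the past outputs of all $N_j$ modes. By the chain rule and \eqref{eq:saturate},
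\[
\Xi_j\ge\sum_te_t(\ell_j)\ge\frac{\ell_j}{T_j}\sum_te_t(T_j)\ge\frac{\ell_j}{T_j}\sum_te_t(N_j)-O(n).
\]
The last sum equals $\ent(\fl{\bG_{N_j}^n\bx^n}\mid W_j,\cG)$, which is at least $F(T_j)$.

\emph{Part (c).} We pass from \eqref{eq:AK} to an average by means of arithmetic progressions, an idea that goes back to Bourgain's slicing argument \cite{Bourgain}. Let $q\ge2$ be such that \eqref{eq:AK} holds for $\alpha$. By Szemer\'edi's theorem \cite{Sz}, there is $J$ such that every subset of $\{1,\dots,J\}$ with at least $\varepsilon J$ elements contains a $q$-term arithmetic progression.

Translation is continuous in $L^1$, and $\bH$ has a density. By dominated convergence, the law of $(\bH+\tau\bC\bG,\bG)$ tends to that of $(\bH,\bG)$ in total variation as $\tau\to0$. Choose $\tau_0>0$ so that the distance is at most $\varepsilon$ for $0\le\tau\le J\tau_0$. None of $q$, $J$, and $\tau_0$ depends on the code.

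For fixed matrices $\mathbf D$ and $\bG$ and for $\tau\ge\tau_0$, apply \eqref{eq:AK} to
\[
U=\fl{\tau\bGam_j^n(\bC\bG)^n\bx^n},\qquad V=\fl{\bGam_j^n\mathbf D^n\bx^n},
\]
viewed as vectors in $\mathbb Z^{2nL_j}$. There are finitely many possible matrices $\bGam_j(t)\bC$, and each has a left inverse. So \eqref{eq:round} gives $\psi(\bG)\le\ent(U)+O_{\tau_0}(n)$. For $0\le s<q$, every real coordinate of
\[
\fl{\bGam_j^n(\mathbf D+s\tau\bC\bG)^n\bx^n}-(V+sU)
\]
lies in $\{0,\dots,s\}$. Thus $\ent(V+sU)\le\varphi(\mathbf D+s\tau\bC\bG)+2nL_j\log q$. It follows that, for a constant $C=O_{\alpha,\varepsilon}(1)$,
\begin{equation}\label{eq:AP}
\max_{0\le s<q}\varphi(\mathbf D+s\tau\bC\bG)\ge\frac{\psi(\bG)}\alpha-Cn\qquad\text{for all }\mathbf D,\ \bG,\text{ and }\tau\ge\tau_0.
\end{equation}

Call a pair $(\bH,\bG)$ \emph{bad} if $\varphi(\bH)<\psi(\bG)/\alpha-Cn$. For any fixed $(\bH,\bG)$, consider the set of $i\in\{1,\dots,J\}$ for which $(\bH+i\tau_0\bC\bG,\bG)$ is bad. By \eqref{eq:AP}, this set contains no $q$-term progression, so it has fewer than $\varepsilon J$ elements. Taking expectations and using the choice of $\tau_0$, we find that a random pair is bad with probability at most $2\varepsilon$. Since $0\le\psi\le nR_\Sigma$,
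\[
\mathbb E\varphi(\bH)\ge\frac{\mathbb E\psi(\bG)}\alpha-2\varepsilon nR_\Sigma-Cn,
\]
which proves (c).

\end{document}
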